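\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{corollary}{Corollary}

\newcommand{\cmc}{\textsc{cmc}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\disc}{\overline{\mathbb{D}}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[Inscribed balls and cmc cylinders]
{Inscribed balls and Alexandrov embedded constant mean curvature cylinders in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hauswirth, Kilian and Schmidt that a mean-convex Alexandrov embedded constant mean curvature (\cmc) cylinder of finite type in the 3-sphere is a surface of revolution and bounds a solid cylinder. The radii of the largest inscribed balls define a bounded subsolution of an elliptic equation in the plane, and a Liouville theorem forces it to vanish. Finite type enters only through a positive lower bound for the difference of the principal curvatures.
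\end{abstract}
\maketitle

\begin{center}
\sc Introduction
\end{center}

The work of Pinkall-Sterling \cite{PinS}, Hitchin \cite{Hit} and Bobenko \cite{Bob} describes the immersed \cmc{} tori in $\Sp^3$ by means of spectral curves. Very few of these tori are embedded. Brendle \cite{Bre} proved Lawson's conjecture that an embedded minimal torus is the Clifford torus, and Andrews-Li \cite{AndL} proved that embedded \cmc{} tori are rotational. Brendle \cite{Bre2} extended rotational symmetry to mean-convex Alexandrov embedded tori, and Zhao \cite{Zhao} recently gave a spinorial proof of Lawson's conjecture. All these arguments concern closed surfaces. For cylinders, Hauswirth-Kilian-Schmidt \cite{HKS} established the following

\begin{theorem}\label{thm:main}
Let $f:M\to\Sp^3$ be a \cmc{} cylinder of finite type which is mean-convex Alexandrov embedded, with bounding 3-manifold $N$. Then $f$ is rotational, and $N$ is diffeomorphic to $\disc\times\R$.
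\end{theorem}

Here $\disc\subset\C$ is the closed unit disk, and the other terms are recalled in Section~\ref{sec:cmc}. The proof in \cite{HKS}, which is the only one we know of, deforms the spectral curve to one of genus zero. It relies on the companion paper \cite{HKS4} to keep the surface Alexandrov embedded along the way. We use neither spectral curves nor deformations. We deduce Theorem~\ref{thm:main} from a statement with no assumption on the topology and no upper bound on the curvature.

\begin{theorem}\label{thm:general}
Let $f:M=\partial N\to\Sp^3$ be a mean-convex Alexandrov embedded \cmc{} surface whose principal curvatures satisfy $\inf_M(\kappa_1-\kappa_2)>0$. Then $f$ is rotational. If $M$ is not compact, then $N$ is diffeomorphic to $\disc\times\R$.
\end{theorem}

A \cmc{} torus has no umbilics, so we also recover the result of \cite{Bre2,HKS} for tori.

\begin{corollary}
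A \cmc{} torus in $\Sp^3$ is rotational if it is mean-convex Alexandrov embedded.
\end{corollary}

To describe the proof, write $\kappa_{1,2}=H\pm\mu$, and let $H+w$ be the boundary curvature of the largest ball in $N$ which touches $M$ at a given point. Then $w\ge\mu$, and rotational symmetry follows once we know that $w=\mu$. On a torus, \cite{Bre,AndL,Bre2} obtain this by examining a maximum point of $w/\mu$, with Bony's maximum principle as an additional tool when $H=0$. On a cylinder the supremum of $w/\mu$ need not be attained. It is not even clear that it is finite, since distant parts of $M$ might come arbitrarily close to each other in $N$. Our observation is that the function
\begin{equation*}
\varphi=\Bigl(1-\frac{\mu}{w}\Bigr)^{3}\quad\text{satisfies}\quad\Div\bigl(\mu^{-2}\nabla\varphi\bigr)\ge0
\end{equation*}
in the barrier sense. This function takes values in $[0,1)$ however large $w$ may be. The universal cover of $M$ is conformally the plane and the weight $\mu^{-2}$ is bounded, so $\varphi$ is constant. This one step covers $H=0$ and $H>0$, and needs no uniform collar of the kind constructed in \cite{HKS4}.

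The other ingredients are known. Applying the maximum principle to inscribed balls is due to Andrews \cite{And}, and Andrews-Langford-McCoy \cite{ALM} treat their curvature as a viscosity subsolution. The comparison with $\mu$ and the decisive gradient term are due to Brendle \cite{Bre,Bre3}. Proposition~\ref{prop:barrier} is a shortened form of the computation in \cite{Bre} and \cite[Section~3]{AndL}. Lemma~\ref{lem:local} follows \cite{Bre2}, and Proposition~\ref{prop:rotational} follows \cite[Section~4]{AndL}. Barriers go back to Calabi \cite{Cal}, and our use of a weighted Liouville theorem for a quotient is in the spirit of Berestycki-Caffarelli-Nirenberg \cite{BCN}. We prove all of these steps here.

Section~\ref{sec:cmc} sets up coordinates and shows that $\inf\mu>0$ on cylinders of finite type. Section~\ref{sec:balls} introduces the inscribed balls, and Section~\ref{sec:subsolution} proves the inequality for $\varphi$. In Section~\ref{sec:liouville} we conclude that $w=\mu$, and in Section~\ref{sec:rotational} we determine $f$ and $N$. The final section assembles the proofs.

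\section{Cmc immersions into $\Sp^3$ without umbilics}\label{sec:cmc}

In this section we fix notation and extract the one estimate that we need from the finite type condition. We regard $\Sp^3$ as the unit sphere in $\R^4=\C\times\C$ and denote the Euclidean inner product by a dot.

\subsection{Curvature line coordinates}

\begin{definition}
An immersion $f:M\to\Sp^3$ of a connected surface is a {\bf mean-convex Alexandrov embedding} if it extends to an immersion $f:N\to\Sp^3$ of a connected 3-manifold with $\partial N=M$, such that the induced metric on $N$ is complete and the mean curvature $H$ of $M$ with respect to the inward unit normal $n$ is non-negative.
\end{definition}

Let $f$ be as in Theorem~\ref{thm:general}, with principal curvatures $\kappa_1=H+\mu$ and $\kappa_2=H-\mu$. Thus $H\ge0$ is constant and $\inf\mu>0$. Since $M$ is closed in $N$, its induced metric $ds^2$ is complete, and hence so is $\mu\,ds^2$. The trace-free second fundamental form is the real part of a holomorphic quadratic differential without zeroes, the Hopf differential, and $\mu\,ds^2$ is the flat metric of this differential. Therefore the universal cover of $M$ is $\C$, with a coordinate $z=x+\mi y$ in which the differential is $dz^2$. Deck transformations preserve $dz^2$ and have no fixed points, so $M=\C/\Gamma$ for a discrete group $\Gamma$ of translations. In this coordinate
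\begin{equation}\label{eq:coordinates}
ds^2=\mu^{-1}(dx^2+dy^2),\qquad n_x=-\kappa_1f_x,\qquad n_y=-\kappa_2f_y.
\end{equation}
We call $f$ {\bf rotational} if, after an isometry of $\Sp^3$, it has the form
\begin{equation}\label{eq:rotational}
f(x,y)=\bigl(r(y)\,e^{\mi\beta x},\,g(y)\bigr)\in\C\times\C,\qquad r>0,\quad\beta>0.
\end{equation}

Unless stated otherwise, $\nabla$, $\Delta$ and $\Div$ refer to $ds^2$. An index $i=1,2$ on $f$, or on any other differentiated map, denotes the derivative along the unit principal directions $e_1=\sqrt\mu\,f_x$ and $e_2=\sqrt\mu\,f_y$. Put $Y=n+Hf$. From \eqref{eq:coordinates} and the Gauss equation $K=1+\kappa_1\kappa_2$ we have
\begin{gather}
\Delta f=2Hn-2f,\qquad Y_1=-\mu e_1,\qquad Y_2=\mu e_2,\qquad\Delta Y=-2\mu^2n,\label{eq:structure}\\
\Delta\log\mu=2K=2(1+H^2-\mu^2).\label{eq:gauss}
\end{gather}

\subsection{Cylinders of finite type}

Consider a conformal \cmc{} immersion $f:\C/\tau\Z\to\Sp^3$ with constant non-zero Hopf differential. In this subsection $z$ is normalised as in \cite{HKS}. Then $ds^2$ is a constant multiple of $e^{2\omega}|dz|^2$ for a real solution $\omega$ of the sinh-Gordon equation, and $\mu$ is a positive constant multiple of $e^{-2\omega}$. Put
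\[
\alpha_\lambda=\frac14\begin{pmatrix}2\omega_z&\mi\lambda^{-1}e^{\omega}\\ \mi e^{-\omega}&-2\omega_z\end{pmatrix}dz
+\frac14\begin{pmatrix}-2\omega_{\bar z}&\mi e^{-\omega}\\ \mi\lambda e^{\omega}&2\omega_{\bar z}\end{pmatrix}d\bar z.
\]

\begin{definition}
The cylinder $f$ is of {\bf finite type} if $d\Phi=[\Phi,\alpha_\lambda]$ has a non-zero solution $\Phi=\sum_j\lambda^j\Phi_j$ which is polynomial in $\lambda$, with smooth coefficients $\Phi_j:\C\to\mathfrak{sl}_2(\C)$.
\end{definition}

\begin{lemma}\label{lem:finite}
A \cmc{} cylinder of finite type has $\inf\mu>0$.
\end{lemma}

\begin{proof}
For $|\lambda|=1$ the form $\alpha_\lambda$ is $\mathfrak{su}_2$-valued, so the Hilbert-Schmidt norm of $\Phi$ does not depend on $z$. By Parseval's identity every $\Phi_j$ is bounded on $\C$.

Let $\Phi_l$ be the lowest coefficient that does not vanish identically, and consider the $dz$-part of $d\Phi=[\Phi,\alpha_\lambda]$. The terms of order $\lambda^{l-1}$ show that $\Phi_l=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ for some function $b\not\equiv0$. The diagonal terms of order $\lambda^l$ show that the lower left entry of $\Phi_{l+1}$ is $e^{-2\omega}b$. Hence the coefficient of $\lambda^{2l+1}$ in $-\det\Phi$ is $e^{-2\omega}b^2$. As $\det\Phi$ does not depend on $z$, this is a non-zero constant. Since $b$ is bounded, so is $e^{2\omega}$.
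\end{proof}

\section{Inscribed balls}\label{sec:balls}

From here to the end of Section~\ref{sec:rotational}, $f$ is as in Theorem~\ref{thm:general}. We give $N$ the induced metric, so that $f$ is a local isometry and closed bounded subsets of $N$ are compact. Let $d$ be the distance to $M$ in $N$, and let $\gamma_p$ be the unit speed geodesic leaving $p\in M$ along the inward normal. The {\bf cut distance} and the {\bf focal distance} of $p$ are
\[
c(p)=\sup\{t\mid d(\gamma_p(t))=t\},\qquad\rho(p)=\arccot\kappa_1(p)\in(0,\tfrac\pi2).
\]
As on every complete manifold with boundary, $c\le\rho$, and for $t<c(p)$ the only point of $M$ nearest to $\gamma_p(t)$ is $p$. The next lemma is also standard, see \cite[Section~3]{Sak}.

\begin{lemma}\label{lem:cut}
The function $c$ is positive and continuous. If $c(p)<\rho(p)$, then $\gamma_p(c(p))$ has a nearest point $q\ne p$ in $M$.
\end{lemma}

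\begin{proof}
Limits of shortest segments to $M$ are shortest, so $c$ is upper semicontinuous. Suppose that $(p_j,t_j)\to(p,t)$ with $t_j>c(p_j)$, $t\le c(p)$ and $t<\rho(p)$. For large $j$ the point $\gamma_{p_j}(t_j)$ is defined. It equals $\gamma_{q_j}(s_j)$, where $q_j$ is a nearest point and $s_j<t_j$ is its distance. A subsequence of $(q_j,s_j)$ converges to some $(q,t)$. Since $t<\rho(p)$, the normal exponential map is injective near $(p,t)$, and so $q\ne p$. Thus $\gamma_p(t)$ has two nearest points, which forces $t=c(p)>0$. This proves lower semicontinuity. Taking $p_j=p$ and $t_j\downarrow c(p)$ gives the other two claims.
\end{proof}

The {\bf inscribed ball} $B_p\subset N$ is the closed ball with centre $o_p=\gamma_p(c(p))$ and radius $c(p)$. The corresponding open ball does not meet $M$. Hence $B_p$ is the image under $\exp_{o_p}$ of the closed ball of radius $c(p)<\frac\pi2$. As $f\circ\exp=\exp\circ\,df$, the map $f$ sends $B_p$ bijectively onto the spherical ball of radius $c$ about $f(o_p)=\cos c\,f+\sin c\,n$. Define
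\[
k=\cot c,\qquad w=k-H.
\]
Then $w\ge\mu$, with equality exactly where $c=\rho$, and
\begin{equation}\label{eq:ball}
f(B_p)=\{X\in\Sp^3\mid(n+kf)(p)\cdot(X-f(p))\ge0\}.
\end{equation}
Strict inequality in \eqref{eq:ball} describes the image of the open ball.

\begin{lemma}\label{lem:local}
Let $p_0\in M$ and $q_0\in M\cap B_{p_0}$, where $q_0=p_0$ is allowed. For all $(p,q)\in M\times M$ near $(p_0,q_0)$ we have
\[
(n+kf)(p)\cdot(f(q)-f(p))\le0,
\]
with equality at $(p_0,q_0)$.
\end{lemma}

\begin{proof}
The map $f$ is locally injective, and injective on the compact set $B_{p_0}$. So it is injective on a neighbourhood $U$ of $B_{p_0}$. By continuity of $c$ we have $B_p\subset U$ for $p$ near $p_0$. If the inequality failed for some $q\in M\cap U$, then $f(q)$ would be the image of a point of the open ball. By injectivity this point would be $q$, but the open ball does not meet $M$. Equality at $(p_0,q_0)$ follows from \eqref{eq:ball}.
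\end{proof}

\section{A bounded subsolution}\label{sec:subsolution}

The function $w$ need not be smooth. We say that $\tilde w$ is a {\bf barrier} for $w$ at $p_0$ if $\tilde w$ is smooth near $p_0$, with $\tilde w\le w$ and $\tilde w(p_0)=w(p_0)$. In this section we construct barriers from the second contact point of the inscribed ball.

\begin{proposition}\label{prop:barrier}
If $w(p_0)>\mu(p_0)$, then $w$ has a barrier $\tilde w$ at $p_0$ such that at this point
\begin{equation}\label{eq:key}
\Delta\log\frac{\tilde w}{\mu}\ \ge\ \frac{w-\mu}{w+\mu}\,|\nabla\log\tilde w|^2.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cut} gives a point $q_0\ne p_0$ in $M\cap B_{p_0}$, and $f(q_0)\ne f(p_0)$ because $f$ is injective on $B_{p_0}$. Let $R$ be the reflection of $\R^4$ which interchanges $f(p_0)$ and $f(q_0)$. It fixes the centre $f(o_{p_0})$, which equals $\cos c\,f+\sin c\,n$ both at $p_0$ and at $q_0$, with $c=c(p_0)$. Hence $Rn(p_0)=n(q_0)$, and $R$ induces an isometry $T_{p_0}M\to T_{q_0}M$. Using the exponential map of $M$, define near $p_0$
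\[
\sigma=\exp_{q_0}\circ R\circ\exp_{p_0}^{-1},\qquad D=f\circ\sigma-f,\qquad W=\frac{2D}{|D|^2},\qquad\tilde w=Y\cdot W.
\]
Since $f$ and $f\circ\sigma$ are unit vectors, $f\cdot W=-1$. So $\tilde w=n\cdot W-H$, and Lemma~\ref{lem:local} says that $\tilde w$ is a barrier for $w$.

We now compute at $p_0$. There $n\cdot W=k$, and $(R-1)X=-(X\cdot W)D$ for all $X\in\R^4$. Put $a_i=e_i\cdot W$ and $|a|^2=a_1^2+a_2^2$. As $\sigma$ identifies normal coordinates at $p_0$ and $q_0$, we obtain from \eqref{eq:structure}
\[
D_i=(R-1)e_i=-a_iD,\qquad\Delta D=(R-1)(2Hn-2f)=-2(1+Hk)D.
\]
All these derivatives are multiples of $D$. The map $D\mapsto W$ is homogeneous of degree $-1$, so its first and second derivatives in the direction $D$ are $-W$ and $2W$. By the chain rule
\[
W_i=a_iW,\qquad\Delta W=2(1+Hk+|a|^2)W.
\]
Differentiating $\tilde w=Y\cdot W$ with \eqref{eq:structure}, and inserting $k=w+H$, gives
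\begin{align*}
\tilde w_1&=(w-\mu)a_1,\qquad\tilde w_2=(w+\mu)a_2,\\
\Delta\tilde w&=-2\mu^2k+2\mu(a_2^2-a_1^2)+2(1+Hk+|a|^2)w\\
&=2Kw+2H(w^2-\mu^2)+2(w-\mu)a_1^2+2(w+\mu)a_2^2.
\end{align*}
We have $2w(w\mp\mu)-(w\mp\mu)^2=w^2-\mu^2$ for both signs. Together with \eqref{eq:gauss} this yields
\[
\Delta\log\frac{\tilde w}{\mu}=\frac{\Delta\tilde w}{w}-\frac{|\nabla\tilde w|^2}{w^2}-2K=\frac{w^2-\mu^2}{w^2}\,\bigl(2Hw+|a|^2\bigr).
\]
Now \eqref{eq:key} follows from $H\ge0$ and $|\nabla\tilde w|\le(w+\mu)|a|$.
\end{proof}

Thus $\log(w/\mu)$ is subharmonic, but we have no upper bound for it. The right hand side of \eqref{eq:key} allows us to pass to a bounded function.

\begin{proposition}\label{prop:subsolution}
The continuous function $\varphi=(1-\mu/w)^3:M\to[0,1)$ has at every point a barrier $\tilde\varphi$ with $\Div(\mu^{-2}\nabla\tilde\varphi)\ge0$ at that point.
\end{proposition}

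\begin{proof}
Where $w=\mu$ we take $\tilde\varphi=0$. At any other point let $\tilde w$ be as in Proposition~\ref{prop:barrier}, and put
\[
t=\frac{\mu}{\tilde w}\in(0,1),\qquad u=-\log t,\qquad\theta=\frac{1-t}{1+t},\qquad\tilde\varphi=(1-t)^3.
\]
Then $\tilde\varphi$ is a barrier for $\varphi$, and $\mu^{-2}\nabla\tilde\varphi=\chi\nabla u$ with $\chi=3\mu^{-2}t(1-t)^2>0$. Since $\log\mu=\log\tilde w-u$ and $\nabla t=-t\nabla u$,
\[
\nabla\log\chi=-2\nabla\log\mu-\nabla u+\frac{2t}{1-t}\nabla u=-2\nabla\log\tilde w+\theta^{-1}\nabla u.
\]
Inequality \eqref{eq:key} reads $\Delta u\ge\theta|\nabla\log\tilde w|^2$. So at the given point
\begin{align*}
\chi^{-1}\Div(\mu^{-2}\nabla\tilde\varphi)&=\Delta u-2\nabla\log\tilde w\cdot\nabla u+\theta^{-1}|\nabla u|^2\\
&\ge\theta^{-1}\bigl|\theta\nabla\log\tilde w-\nabla u\bigr|^2\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\section{Cut distance and focal distance}\label{sec:liouville}

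We show next that $\varphi$ vanishes. The tool is the classical fact that the plane remains parabolic when it is given a bounded weight.

\begin{lemma}\label{lem:liouville}
Let $m$ be a smooth, positive and bounded function on $\C$, and let $L=\Div(m\nabla\,\cdot\,)$ with respect to the Euclidean metric. Suppose that the continuous function $\varphi:\C\to[0,1]$ has at every point a barrier $\tilde\varphi$ with $L\tilde\varphi\ge0$ at that point. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Any point can serve as the origin, so it suffices to show $\varphi\le\varphi(0)$. Fix $\delta>0$, and let $\varphi_\delta$ be the maximum of $\varphi$ on $|z|\le\delta$. For $T>\delta$ let $h_T$ solve $Lh_T=0$ on the annulus $\delta\le|z|\le T$, with value $0$ on the inner circle and $1$ on the outer circle.

The inequality $\varphi\le\varphi_\delta+h_T$ holds on both circles, and we claim that it holds in between. Choose $C$ so large that $Le^{Cx}>0$ on the annulus. If the claim failed, then $\varphi-h_T+\epsilon e^{Cx}$ would have an interior maximum for small $\epsilon>0$. At that point the smooth function $\tilde\varphi-h_T+\epsilon e^{Cx}$ would have a local maximum while $L$ applied to it is positive, which is impossible.

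Dirichlet's principle with the competitor $\log(|z|/\delta)/\log(T/\delta)$ gives
\[
\int m|\nabla h_T|^2\le\frac{2\pi\sup m}{\log(T/\delta)}\longrightarrow0\qquad\text{as }T\to\infty.
\]
Since $h_T=0$ on the inner circle, the Poincar\'e inequality shows that $h_T\to0$ in $L^2$ on every fixed annulus. Hence $\varphi\le\varphi_\delta$ on $\C$. Now let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:focal}
We have $c=\rho$, that is $k=\kappa_1$, everywhere on $M$.
\end{proposition}

\begin{proof}
The sign of $\Div(\mu^{-2}\nabla\tilde\varphi)$ is the same for the conformal metrics $ds^2$ and $|dz|^2$. So Lemma~\ref{lem:liouville} with $m=\mu^{-2}$ applies to the lift of $\varphi$ to $\C$, and $w/\mu$ is constant.

Suppose that this constant exceeds $1$. For each $p_0$ the function $\log(\tilde w/\mu)$ of Proposition~\ref{prop:barrier} then has a local maximum at $p_0$. Its gradient vanishes there, and \eqref{eq:key} gives $\nabla\tilde w=0$. Hence $\nabla\mu(p_0)=0$. Thus $\mu$ is constant and $K=0$, so the principal curvatures are the constants $\cot\rho$ and $-\tan\rho$. By the uniqueness part of Bonnet's theorem, $f(M)$ is the torus of points at distance $\rho$ from a great circle, and $n$ points towards this circle. Since $c<\rho$, the set $f(B_p)\setminus\{f(p)\}$ lies in an open ball of radius $\rho$ centred on the circle, and so it is disjoint from $f(M)$. But by Lemma~\ref{lem:cut} it contains a point $f(q)$ with $q\in M$. This contradiction shows that $w=\mu$.
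\end{proof}

\section{Rotational surfaces and their bounding manifolds}\label{sec:rotational}

In this section we read off $f$ and $N$ from the identity $k=\kappa_1$. Put $S=n+\kappa_1f$. By \eqref{eq:coordinates}
\begin{equation}\label{eq:S}
S\cdot f=\kappa_1,\qquad S\cdot f_x=S\cdot f_y=0,\qquad S_x=\mu_xf,\qquad S_y=\mu_yf+2\mu f_y.
\end{equation}

\begin{proposition}\label{prop:rotational}
After an isometry of $\Sp^3$ the immersion $f$ has the form \eqref{eq:rotational}, and $S$ is a function of $y$ with values in $\{0\}\times\C$.
\end{proposition}

\begin{proof}
Along a line $y=\mathrm{const}$, the first and third equations in \eqref{eq:S} give
\[
S(x_0)\cdot\bigl(f(x)-f(x_0)\bigr)=\int_{x_0}^x\mu_x(s)\,\bigl(1-f(s)\cdot f(x)\bigr)\,ds.
\]
For $x$ near $x_0$ the left hand side is non-positive, by Proposition~\ref{prop:focal} and Lemma~\ref{lem:local} with $q_0=p_0$. If $\mu_x(x_0)\ne0$, the right hand side is positive on one side of $x_0$. Therefore $\mu_x\equiv0$, and $S$ depends only on $y$.

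As $|f_y|^2=\mu^{-1}$ does not depend on $x$, the vector $f_{xy}$ is orthogonal to $f_y$. It is also orthogonal to $f$ and $n$, so it is parallel to $f_x$. Hence the unit vector $e_1$ depends only on $x$.

Let $E$ be the span of all $e_1(x)$ and $P$ the span of all $S(y)$. These subspaces are orthogonal, because $e_1\cdot S=0$ at every point $(x,y)$. We have $e_1\cdot f=0\ne\partial_xe_1\cdot f$ and $S\cdot f_y=0\ne S_y\cdot f_y$, so both have dimension at least two. Thus we may assume $E=\C\times\{0\}$ and $P=\{0\}\times\C$.

Since $f_x\in E$, the $P$-component of $f$ is a function $g(y)$. For fixed $y$ the $E$-component then has constant length $r(y)$ and constant non-zero speed $\mu^{-1/2}$. So it runs along a circle at a constant angular velocity. Its unit tangent $e_1(x)$ does not depend on $y$, and hence neither the angular velocity nor the phase does. An isometry of $E$ now gives \eqref{eq:rotational}.
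\end{proof}

\begin{proposition}\label{prop:solid}
If $M$ is not compact, then $N$ is diffeomorphic to $\disc\times\R$.
\end{proposition}

\begin{proof}
Since $c=\rho$, the centre $o_p$ depends smoothly on $p=(x,y)$. Its image $f(o_p)=S/|S|$ does not depend on $x$, and $f$ is locally injective. So $o_p$ and the inscribed ball depend only on $y$, and we write $B_y$ for this ball. By \eqref{eq:ball}
\[
f(B_y)=\{X\in\Sp^3\mid S(y)\cdot X\ge\kappa_1(y)\}.
\]
The ball $B_y$ contains all points $(x,y)$ of $M$, and $f$ is injective on it. Therefore $2\pi/\beta\in\Gamma$. As $M$ is not compact, $\Gamma$ is cyclic, and \eqref{eq:rotational} shows that $\Gamma=(2\pi/\beta)\Z$.

We fill in each circle of $f$ with a disk. Identifying $P$ with $\C$, we have $S\cdot g=\kappa_1>0$ and $S\cdot g'=0$. Moreover $g'\ne0$, since otherwise $r^2+|g|^2=1$ would give $r'=0$ and $f_y=0$. So $g$ and $g'$ are linearly independent over $\R$, that is $(\arg g)'\ne0$. Define
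\[
X:\disc\times\R\to\Sp^3,\qquad X(\zeta,y)=\frac{(r(y)\zeta,\,g(y))}{|(r(y)\zeta,\,g(y))|}.
\]
In the local coordinates $(z_1/|z_2|,\arg z_2)$ on $\Sp^3$ this map is $(\zeta r/|g|,\arg g)$, so it is an immersion. Also $S\cdot X=\kappa_1/|(r\zeta,g)|\ge\kappa_1$, with strict inequality for $|\zeta|<1$. Hence there is a unique point $\Psi(\zeta,y)\in B_y$ with $f(\Psi(\zeta,y))=X(\zeta,y)$.

The map $\Psi:\disc\times\R\to N$ is smooth, because $\Psi(\zeta,y)$ is the exponential of a vector at the centre of $B_y$ which depends smoothly on $(\zeta,y)$. It sends interior points to interior points. It sends the boundary bijectively onto $M$, since $\Psi(e^{\mi\beta x},y)=(x,y)$. Thus $\Psi$ is a local diffeomorphism of manifolds with boundary.

Finally, $\Psi(\zeta,y)$ lies within distance $\pi$ of the point $(0,y)\in M$. As $|y|\to\infty$ this point leaves every compact subset of $M$, and therefore every bounded subset of $N$. So $\Psi$ is proper, and hence a covering of the connected manifold $N$. Points of $M$ have exactly one preimage, so $\Psi$ is a diffeomorphism.
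\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Propositions~\ref{prop:rotational} and~\ref{prop:solid} prove Theorem~\ref{thm:general}. A \cmc{} cylinder of finite type is not compact, and Lemma~\ref{lem:finite} gives $\inf(\kappa_1-\kappa_2)=2\inf\mu>0$. So Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}.

On a \cmc{} torus the Hopf differential is a constant multiple of $dz^2$. The constant is not zero, because closed totally umbilic surfaces in $\Sp^3$ are spheres. By compactness $\inf\mu>0$, and the Corollary follows as well.\qed

\end{document}
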